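\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=25cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Elementary equivalence and finite index subgroups:\\ a homological proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guirardel, Levitt and Sklinos proved that a hyperbolic limit group, or a torsion-free cubulable hyperbolic group, has infinitely many normal subgroups of finite index with distinct first-order theories, provided that it is not a free product of cyclic groups and surface groups. We give a short proof, based on counting degrees of maps of surfaces. It applies to residually finite torsion-free hyperbolic groups in general.
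\end{abstract}

\section{Introduction}

Large-scale geometry cannot tell a finitely generated group from its subgroups of finite index. One may ask whether first-order logic can: are these subgroups all \emph{elementarily equivalent}, that is, do the same first-order sentences hold in all of them?

For a non-abelian free group they are, by the work of Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Se6} on Tarski's problem. The same goes for the fundamental group of a closed surface of Euler characteristic at most $-2$. Guirardel, Levitt and Sklinos \cite{GLS} showed that this behaviour is exceptional among hyperbolic limit groups and torsion-free cubulable hyperbolic groups. Our purpose is to give a simpler proof of their theorem. It yields a stronger statement.

\begin{thm}\label{main}
Let $G$ be a residually finite torsion-free hyperbolic group which is not a free product of cyclic groups and surface groups. Then $G$ has normal subgroups of finite index $N_1\supset N_2\supset\cdots$, no two of which are elementarily equivalent.

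More precisely, for each $i$ there is a $\forall\exists$ sentence which fails in $N_i$, but holds in every $N_j$ with $j>i$ and in every free group.
\end{thm}

Limit groups are residually free, hence residually finite. A cubulable hyperbolic group virtually embeds in a right-angled Artin group \cite{Ag,HW}, so it is residually finite as well. We thus recover:

\begin{cor}[{\cite[Theorem 1.1]{GLS}}]
Suppose that the torsion-free hyperbolic group $G$ is a limit group or is cubulable. Unless $G$ is a free product of cyclic groups and surface groups, its normal subgroups of finite index fall into infinitely many elementary equivalence classes.
\end{cor}

The proof in \cite{GLS} has two parts. One constructs finite index subgroups with no non-injective \emph{weak preretraction} (an endomorphism which is a conjugation on each non-surface vertex group of the JSJ decomposition). The other distinguishes such subgroups by a sentence expressing Sela's shortening argument, following Sela \cite{Se7} and Perin \cite{Pe}; this method is developed further in \cite{GLS2}. We keep this plan. We also take from \cite{GLS} the idea of passing to a cover with orientable surfaces, homologically non-trivial boundary curves, and large girth. Each part is then simplified by one observation.

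The first is that it is enough to prove that a weak preretraction is \emph{onto}, and that homology detects this: a count of degrees gives a section of the covering associated to the image. This replaces the study of pinched curves and of actions of surface groups on trees \cite[Lemmas 3.3 and 7.7]{GLS}, together with the results of \cite{Pe} on maps between surface groups and on endomorphisms of graphs of groups.

The second is that the subgroups $N_i$ need not be compared with each other through their structure. By a theorem of Gromov, Arzhantseva and Kapovich--Weidmann, all subgroups of bounded rank in a deep enough normal subgroup of $G$ are free. So we only consider homomorphisms to free groups. This removes the need for the co-Hopf property, for matching Grushko factors, and for the retractions of special cube complexes. It is also the reason why residual finiteness suffices. Since only weak preretractions occur, surfaces of low complexity require no separate treatment.

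Let us indicate how the paper is organized. Section \ref{prelim} states the results that we quote. Apart from classical facts, they are the JSJ decomposition and the shortening argument, both also used in \cite{GLS}, and the theorem on free subgroups just mentioned. No result of \cite{GLS} is assumed. The count of degrees is carried out in Section \ref{deg} and applied to preretractions in Section \ref{pre}. In Section \ref{logic} we write down the sentences, and in Section \ref{fis} we construct the subgroups $N_i$.

\section{Preliminaries}\label{prelim}

Surfaces are connected, and a surface group is the fundamental group of a closed surface. Homology has integer coefficients.

\paragraph{Spaces with surfaces.}
A \emph{space with surfaces} is a connected CW complex $X$ obtained from a subcomplex $Y$, possibly disconnected, by attaching finitely many compact surfaces $\Sigma$ with non-empty boundary along maps $\partial\Sigma\to Y$. We view the boundary circles as loops in $Y$. The \emph{incidence graph} $\Delta$ of $X$ is the finite bipartite graph with a vertex for each surface, a vertex for each component of $Y$, and an edge for each boundary circle.

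If $q:\hat X\to X$ is a covering, then $\hat X$ is obtained from $\hat Y=q^{-1}(Y)$ by attaching connected coverings of the surfaces of $X$. We call them the surfaces of $\hat X$; they may be non-compact or infinite in number. Suppose that the surfaces of $X$ are oriented, and lift the orientations. By excision, $H_2(\hat X,\hat Y)$ is then free abelian, with basis the fundamental classes $[S]$ of the compact surfaces of $\hat X$. We say that a class \emph{involves} $S$ if its coefficient on $[S]$ is non-zero.

\paragraph{The JSJ decomposition.}
Let $A$ be a one-ended torsion-free hyperbolic group which is not a surface group. It has a canonical cyclic JSJ decomposition $\Gamma$, a finite graph of finitely generated groups which may be a single vertex \cite{Se97,Bo,GL}. We use Bowditch's decomposition, in the bipartite form of \cite{GL}. Its vertices are of three kinds: \emph{cyclic}, \emph{rigid} and \emph{surface-type}, with pairs of pants counted as surface-type. We need the following standard properties.
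\begin{itemize}
\item[(J1)] Each edge joins a cyclic vertex $u$ to a vertex of another kind. Its group is infinite cyclic, and the centralizer of this group in $A$ is the vertex group $A_u$.
\item[(J2)] A surface-type vertex carries $\pi_1(\Sigma)$, with $\Sigma$ compact, $\partial\Sigma\neq\emptyset$ and $\chi(\Sigma)<0$. The incident edges correspond bijectively to the boundary circles, and carry their fundamental groups.
\item[(J3)] Cyclic and rigid vertex groups are elliptic in every splitting of $A$ over cyclic groups.
\item[(J4)] A finite index subgroup of $A$ satisfies the same hypotheses as $A$. Its JSJ decomposition is given by its action on the Bass--Serre tree of $\Gamma$, each vertex keeping its kind. (The tree is constructed in \cite{Bo} from the Gromov boundary alone.)
\end{itemize}

We realize $\Gamma$ by spaces $Z\subset Y\subset X$. The space $Z$ is a disjoint union of $K(A_v,1)$ complexes $Z_v$, one for each cyclic or rigid vertex $v$. Attaching an annulus for each edge between two such vertices gives $Y$. Attaching the surfaces, along loops in $Z$, gives $X$. Thus $X$ is a space with surfaces, and it is a $K(A,1)$ \cite{SW}. We call it a \emph{JSJ space} of $A$. By (J4), its connected finite covers are JSJ spaces of the finite index subgroups of $A$.

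\paragraph{The shortening argument.}
Let $A$ be as above. Its modular group is generated by the inner automorphisms and the Dehn twists of its splittings over cyclic groups.

\begin{thm}[Sela \cite{Se7}; see {\cite[Proposition 4.3]{Pe}}]\label{short}
There is a finite set $W\subset A\setminus\{1\}$ such that, for every homomorphism $f$ from $A$ to a free group, there is a modular automorphism $\sigma$ for which $f\circ\sigma$ kills an element of $W$.
\end{thm}

The cited statement concerns non-injective homomorphisms to a fixed torsion-free hyperbolic group. We take this group to be free of rank 2, noting that $f(A)$ embeds in it and that $A$ is not free. A Dehn twist is a conjugation on every subgroup which is elliptic in its splitting. So, by (J3), \emph{$\sigma$ restricts to a conjugation on each cyclic or rigid vertex group}.

\paragraph{Free subgroups.}
A group is \emph{$k$-free} if every subgroup generated by at most $k$ elements is free. The following result was stated by Gromov \cite[5.3.A]{Gr}. It was proved by Arzhantseva \cite{Ar} and, using Nielsen reduction, by Kapovich--Weidmann \cite[Theorem 1]{KW}.

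\begin{thm}\label{kfree}
Given a hyperbolic group $G$ and an integer $k$, there is a finite set $E\subset G\setminus\{1\}$ such that every subgroup of $G$ containing no conjugate of an element of $E$ is $k$-free.
\end{thm}

In particular, if $G$ is residually finite, it has a $k$-free normal subgroup of finite index for every $k$.

\paragraph{Residual properties.}
A group is \emph{residually free} if each non-trivial element survives in some free quotient. We use two classical theorems. By Malcev's theorem, a surjective endomorphism of a finitely generated residually finite group is injective. By M.~Hall's theorem \cite{Ha}, a cyclic subgroup of a finitely generated free group is a free factor of a subgroup of finite index.

\section{Degrees of maps of surfaces}\label{deg}

In this section $X$ is a space with surfaces and $q:\hat X\to X$ is a covering. We write $g(S)$ for the genus of a compact orientable surface $S$.

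\begin{dfn}[Sparse space]\label{sparse}
The space $X$ is \emph{sparse} if:
\begin{itemize}
\item[(a)] its surfaces are orientable and have positive genus;
\item[(b)] each boundary circle has infinite order in $H_1(X)$;
\item[(c)] the incidence graph $\Delta$ has no embedded circle of length at most $2g+2$, where $g$ is the largest genus of a surface of $X$.
\end{itemize}
A space with no surfaces is sparse.
\end{dfn}

These conditions are a variant of those in \cite[Lemma 7.6]{GLS}. For the rest of the section we assume that $X$ is sparse, and we orient its surfaces. The first lemma adapts the classical cup product proof that a map of non-zero degree between closed surfaces cannot increase the genus.

\begin{lem}\label{genus}
Let $S$ be a compact oriented surface, and let $h:(S,\partial S)\to(\hat X,\hat Y)$ be a map. If $S_1,\dots,S_m$ are the surfaces involved in $h_*[S]$, then
\[ g(S_1)+\dots+g(S_m)\le g(S). \]
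\end{lem}

\begin{proof}
The form $\omega_S(\alpha,\beta)=\langle\alpha\smile\beta,[S]\rangle$ on $H^1(S,\partial S;\Q)$ is dual to the intersection form of $S$, so it has rank $2g(S)$. By excision, restriction identifies $H^1(\hat X,\hat Y;\Q)$ with the product of the spaces $H^1(S',\partial S';\Q)$ over all surfaces $S'$ of $\hat X$. Writing $h_*[S]=\sum_j d_j[S_j]$ with $d_j\ne0$, we have
\[ \omega_S(h^*\alpha,h^*\beta)=\langle\alpha\smile\beta,h_*[S]\rangle=\sum_j d_j\,\omega_{S_j}(\alpha|_{S_j},\beta|_{S_j}). \]
The form on the right has rank $\sum_j2g(S_j)$, and pulling back a form does not increase its rank.
\end{proof}

Applied to a covering map between surfaces, the lemma shows that a finite cover of a surface $\Sigma$ of $X$ has genus at least $g(\Sigma)$. In particular, all compact surfaces of $\hat X$ have positive genus.

\begin{lem}\label{key}
Let $s:Y\to\hat X$ be a section of $q$ over $Y$, and let $\Sigma$ be a surface of $X$. If the composition $\partial\Sigma\to Y\xrightarrow{s}\hat X$ extends to a continuous map $h:\Sigma\to\hat X$, then $s$ extends to a section over $Y\cup\Sigma$.
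\end{lem}

\begin{proof}
\emph{Step 1: $q_*h_*[\Sigma]=[\Sigma]$.} Let $z=q_*h_*[\Sigma]-[\Sigma]\in H_2(X,Y)$. Since $q\circ h$ agrees with the attaching map on $\partial\Sigma$, we have $\partial z=0$ in $H_1(Y)$. By (a) and Lemma \ref{genus}, applied to $q\circ h$ and the trivial covering, $z$ involves at most $g+1$ surfaces.

Suppose $z\neq0$, and consider the subgraph of $\Delta$ formed by all edges incident to these surfaces. An embedded circle in it would have length at most $2g+2$. By (c) it is therefore a forest, so it has a vertex of valence 1. If this vertex is a surface, its only boundary circle is null-homologous in $X$. If it is a component $Y_0$ of $Y$, the component of $\partial z$ in $H_1(Y_0)$ is $d[C]$ for a single boundary circle $C$ and some $d\neq0$, so $d[C]=0$. Both cases contradict (b).

\emph{Step 2: $h_*[\Sigma]=[\hat\Sigma]$, where $\hat\Sigma$ is a one-sheeted cover of $\Sigma$.} By Step 1, the class $h_*[\Sigma]$ involves a compact surface $\hat\Sigma$ covering $\Sigma$, say with $n$ sheets. Since $g(\hat\Sigma)\ge g(\Sigma)$ and all genera are positive, Lemma \ref{genus} shows that it involves no other surface. Thus $h_*[\Sigma]=d[\hat\Sigma]$ for an integer $d$. Step 1 gives $dn=1$, so $d=n=1$.

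\emph{Step 3: $\hat\Sigma$ is attached to $s(Y)$.} For each boundary circle $C$ of $\Sigma$, let $\hat C$ be the boundary circle of $\hat\Sigma$ above it, and let $Y_C$ be the component of $Y$ to which $C$ is attached. Taking boundaries in Step 2 gives
\[ \sum_C\,[s(C)]=\sum_C\,[\hat C]\quad\text{in }H_1(\hat Y). \]
The components $Y_C$ are distinct, because $\Delta$ has no circle of length 2. Projecting to the summand $H_1(q^{-1}(Y_C))$ therefore gives $[s(C)]=[\hat C]$. This class is non-zero by (b), so $\hat C$ and $s(C)$ lie in the same component of $\hat Y$. That component is $s(Y_C)$, on which $q$ is injective. Hence $\hat C=s(C)$ for every $C$, and the inverse of the homeomorphism $\hat\Sigma\to\Sigma$ extends $s$.
\end{proof}

\section{Preretractions}\label{pre}

Let $A$ be a one-ended torsion-free hyperbolic group which is not a surface group. The next definition is \cite[Definition 4.6]{GLS}, a weakening of a notion due to Perin \cite{Pe}.

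\begin{dfn}[Weak preretraction]
A \emph{weak preretraction} of $A$ is an endomorphism which restricts to a conjugation on each cyclic or rigid vertex group of the JSJ decomposition.
\end{dfn}

\begin{example}
Glue three copies of a twice-punctured torus along their boundary, by the identity. Folding one copy onto another defines a non-injective weak preretraction. This space satisfies (a) and (b), but its incidence graph has circles of length $4=2g+2$.
\end{example}

\begin{prop}\label{auto}
If $A$ is residually finite and has a sparse JSJ space $X$, then every weak preretraction $r$ of $A$ is an automorphism.
\end{prop}

\begin{proof}
Let $Z\subset Y\subset X$ be as in Section \ref{prelim}. Since $X$ is aspherical, $r$ is induced by a map $f:X\to X$, and the restriction of $f$ to each $Z_v$ is freely homotopic to the inclusion. By homotopy extension we may assume that $f$ is the identity on $Z$; this changes $r$ at most by a conjugation. Let $q:\hat X\to X$ be the connected covering associated to $r(A)$, and lift $f$ to $\hat f:X\to\hat X$. Then $s=\hat f|_Z$ is a section of $q$ over $Z$. We shall extend it to $X$.

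Consider first an annulus of $Y$. Let $\alpha$ be an arc crossing it, from $x\in Z_u$ to $y\in Z_v$, with $u$ the cyclic vertex. Let $c$ and $c'$ be its boundary loops at $x$ and $y$, so that $c\simeq\alpha\, c'\alpha^{-1}$. Applying $f$ gives $c\simeq f(\alpha)\,c'f(\alpha)^{-1}$. The loop $\alpha f(\alpha)^{-1}$ therefore commutes with $c$ in $\pi_1(X,x)$, and by (J1) it is homotopic to a loop $\lambda$ in $Z_u$. Thus $\alpha\simeq\lambda f(\alpha)$. The latter path lifts to $s(\lambda)\hat f(\alpha)$, so the lift of $\alpha$ starting at $s(x)$ ends at $s(y)$. View the annulus as a homotopy from $c$ to $c'$. Its lift starting at $s(c)$ then ends at $s(c')$, and this extends $s$ over the annulus.

We now have a section over $Y$. Each surface $\Sigma$ is attached along loops in $Z$, where $s=\hat f$, so Lemma \ref{key} applies with $h=\hat f|_\Sigma$. We obtain a section of $q$ over all of $X$. It follows that $r(A)=A$, and $r$ is injective by Malcev's theorem.
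\end{proof}

\section{Preretractions and first-order sentences}\label{logic}

\begin{dfn}[Visibly non-free group]
A group $N$ is \emph{visibly non-free} if, for some $k$, there is a $\forall\exists$ sentence which holds in all $k$-free groups and fails in $N$.
\end{dfn}

Transferring sentences from free groups to groups whose subgroups of small rank are free is an old idea; compare \cite{FGRS}, and \cite{KS} for a related approach to random groups. The sentence in case (ii) below is a simplified form of those in \cite{Pe} and \cite[Proposition 5.1]{GLS}.

\begin{prop}\label{visible}
A group $N$ is visibly non-free in each of the following cases:
\begin{itemize}
\item[(i)] $N$ is finitely presented and is not residually free;
\item[(ii)] $N$ retracts onto a group $A$, as in Section \ref{pre}, all of whose weak preretractions are injective.
\end{itemize}
\end{prop}

\begin{proof}
(i) Write $N=\langle x_1,\dots,x_k\mid R\rangle$ with $R$ finite, and let $w\ne1$ be an element killed by every homomorphism to a free group. The sentence $\forall\bar x\,\big(R(\bar x)=1\Rightarrow w(\bar x)=1\big)$ holds in all $k$-free groups and fails in $N$.

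(ii) Write $A=\langle x_1,\dots,x_k\mid R\rangle$ with $R$ finite. Let $U_1,\dots,U_m$ be finite generating sets of the cyclic and rigid vertex groups, and let $W$ be given by Theorem \ref{short}. Express all their elements as words in the $x_i$, and consider the sentence
\[
\forall\bar x\ \exists\bar y\ \exists\bar t\ \bigg(R(\bar x)=1\ \Rightarrow\ \Big(R(\bar y)=1\ \wedge\ \bigwedge_{j=1}^m\bigwedge_{u\in U_j}u(\bar y)=t_j\,u(\bar x)\,t_j^{-1}\ \wedge\bigvee_{w\in W}w(\bar y)=1\Big)\bigg).
\]
In a group $L$ it says the following: for every $f:A\to L$ there is $f':A\to L$ which agrees with $f$ up to conjugation on each cyclic or rigid vertex group, and which kills an element of $W$.

If $L$ is $k$-free, then $f(A)$ is free, and we may take $f'=f\circ\sigma$ as in Theorem \ref{short}. If the sentence held in $N$, we could apply it to the inclusion $f:A\to N$. Composing $f'$ with the retraction $N\to A$ would then give a non-injective weak preretraction of $A$.
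\end{proof}

\section{Finite index subgroups}\label{fis}

Theorem \ref{main} is a consequence of the following statement.

\begin{prop}\label{cofinal}
Let $G$ be a torsion-free hyperbolic group which is not a free product of cyclic groups and surface groups. Every normal subgroup $H$ of finite index in $G$ contains a visibly non-free subgroup $N$ which is normal and of finite index in $G$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the proposition with $H=G$ to get $N_1$. Suppose that a visibly non-free $N_i$ has been constructed, and let $\Phi_i$ be a $\forall\exists$ sentence which fails in $N_i$ and holds in all $k_i$-free groups. By Theorem \ref{kfree} and residual finiteness, $G$ has a $k_i$-free normal subgroup $H\subset N_i$ of finite index. Apply the proposition to $H$ to get $N_{i+1}$. All groups $N_j$ with $j>i$ lie in $H$, so they are $k_i$-free and satisfy $\Phi_i$, as do all free groups.
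\end{proof}

The proposition in turn rests on the existence of sparse covers.

\begin{lem}\label{cover}
Let $A$ be a one-ended torsion-free hyperbolic group which is not a surface group, and let $A_0$ be a residually free subgroup of finite index. Then $A$ has a normal subgroup $B\subset A_0$ of finite index with a sparse JSJ space.
\end{lem}

\begin{proof}[Proof of Proposition \ref{cofinal}]
If $H$ is not residually free, take $N=H$ and use Proposition \ref{visible}(i). Assume now that it is. By the theorems of Grushko and Stallings, $G$ has a one-ended free factor $A$ which is not a surface group. This factor is torsion-free and hyperbolic, and there is a retraction $\rho:G\to A$. Let $B$ be given by Lemma \ref{cover} with $A_0=A\cap H$, and set
\[ N=H\cap\rho^{-1}(B). \]
This is a normal subgroup of finite index in $G$. It contains $B$, and $\rho$ retracts it onto $B$. The group $B$ is residually free, hence residually finite, so its weak preretractions are injective by Proposition \ref{auto}. By Proposition \ref{visible}(ii), $N$ is visibly non-free.
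\end{proof}

It remains to prove the lemma. The construction follows \cite[Lemmas 7.5 and 7.6]{GLS}, with one additional step to make the genera positive.

\begin{proof}[Proof of Lemma \ref{cover}]
Let $X$ be a JSJ space of $A$. For each of its finitely many boundary circles, choose an element $c\in A$ representing it. Some non-trivial power of $c$ lies in $A_0$ and survives in a free quotient of $A_0$. By Hall's theorem, there are a finite index subgroup $A_c\subset A$ and a homomorphism $A_c\to\Z$ which is non-zero on this power. Also, since boundary circles are two-sided, the orientation characters of the surfaces extend to a homomorphism $\varepsilon:A\to\Z/2\Z$ which is trivial on the other vertex groups.

The group $A$ is residually finite because $A_0$ is. We may thus choose a normal subgroup $A_1$ of finite index in $A$ which lies in $A_0$, in $\ker\varepsilon$ and in every $A_c$, and which contains none of the elements $c^2$. Let $X_1\to X$ be the associated covering. We check that $X_1$ satisfies (a) and (b).

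A boundary circle of $X_1$ represents an $A$-conjugate of some $c^m$, where $m\ge3$ is the order of $c$ in $A/A_1$. Since $A_1\subset A_c$, the element $c^m$ has infinite order in $H_1(A_1)$. So do its $A$-conjugates, because $A_1$ is normal. This gives (b).

The surfaces of $X_1$ are orientable since $A_1\subset\ker\varepsilon$. Let $\Sigma_1$ be one of them, with $b_1$ boundary circles. It is a $d$-sheeted cover of a surface $\Sigma$ with $b$ boundary circles, and $b\le2-\chi(\Sigma)\le-3\chi(\Sigma)$. Every boundary circle of $\Sigma_1$ covers its image with degree at least 3, so
\[ b_1\le db/3\le-d\chi(\Sigma)=-\chi(\Sigma_1)=2g(\Sigma_1)-2+b_1. \]
Hence $g(\Sigma_1)\ge1$, which gives (a).

Finally we arrange (c). Let $\Delta_1$ be the incidence graph of $X_1$, and let $g$ be the largest genus of its surfaces ($0$ if there are none). The natural map $X_1\to\Delta_1$ identifies $\pi_1(\Delta_1)$ with $A_1/K$, where $K$ is normally generated in $A_1$ by the fundamental groups of the surfaces of $X_1$ and of the components of the preimage of $Y$. Deck transformations permute these pieces, so $K$ is normal in $A$.

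The immersed circles of length at most $2g+2$ in $\Delta_1$ represent finitely many non-trivial conjugacy classes of the free group $A_1/K$. Choose a characteristic subgroup of finite index which avoids them, and let $B\subset A_1$ be its preimage. Then $B$ is normal and of finite index in $A$. The associated cover $X_2\to X_1$ is pulled back from a cover $\Delta_2\to\Delta_1$ with no embedded circle of length at most $2g+2$. The incidence graph of $X_2$ is $\Delta_2$, and each surface of $X_2$ projects homeomorphically to a surface of $X_1$. So (a) and (b) persist, $g$ is unchanged, and $X_2$ is sparse. By (J4), it is a JSJ space of $B$.
\end{proof}

\end{document}
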